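\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Nearly isometric renormings]{Nearly isometric renormings of Banach spaces with a greedy-like basis}
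\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thresholding greedy algorithm is not linear, so the usual way of making a property of a basis isometric does not apply to it. We show that, nevertheless, every greedy, almost greedy or quasi-greedy basis of a Banach space becomes $(1+\epsilon)$-greedy, $(1+\epsilon)$-almost greedy or $(1+\epsilon)$-suppression quasi-greedy, respectively, under an equivalent norm. We also construct an almost greedy basis that is not $1$-suppression quasi-greedy under any equivalent norm, and we find that the distortion needed in the quasi-greedy case has exact order $\epsilon^{-1/2}$. This settles a problem left open by Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak, and two questions of Albiac, Ansorena and Temlyakov.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Many properties of bases can be made isometric at no cost. A Schauder basis becomes monotone, and an unconditional basis becomes $1$-unconditional, once the norm of a vector is replaced with the supremum of the norms of its images under a suitable semigroup of linear operators. The bases that arise from the thresholding greedy algorithm of Konyagin and Temlyakov \cite{KT} resist this treatment. Similar recipes do produce equivalent quasi-norms with the desired isometric properties (see \cite{AABW}), but the operators involved are not linear and the triangle inequality is lost. How far the constants can be improved by an equivalent \emph{norm} has been under study since the work of Albiac and Wojtaszczyk \cite{AW}.

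Let us fix the terminology needed to state the problem. Let $\XX$ be an infinite-dimensional Banach space over $\FF\in\{\RR,\CC\}$. A \emph{basis} of $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$, with dense linear span $\XX_0$, that admits a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. We write $f(n)$ for $\xx_n^*(f)$ and, for $A\subset\NN$ finite,
\[
S_Af=\sum_{n\in A}f(n)\,\xx_n,\qquad \Ind_A=\sum_{n\in A}\xx_n.
\]
The set $A$ is a \emph{greedy set} of $f$ if $\abs{f(n)}\ge\abs{f(k)}$ whenever $n\in A$ and $k\notin A$. The basis is \emph{$C$-suppression quasi-greedy}, \emph{$C$-almost greedy} or \emph{$C$-greedy} if every $f\in\XX$ and every greedy set $A$ of $f$ satisfy, respectively,
\begin{align}
\norm{f-S_Af}&\le C\norm{f},\label{eq:QG}\\
\norm{f-S_Af}&\le C\norm{f-S_Bf}\quad\text{whenever }\abs{B}=\abs{A},\label{eq:AG}\\
\norm{f-S_Af}&\le C\norm{f-g}\quad\text{whenever }g\in\XX_0,\ \abs{\supp(g)}\le\abs{A}.\label{eq:G}
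\end{align}
Each condition implies the preceding one with the same constant. When $C$ is irrelevant we speak of \emph{quasi-greedy}, \emph{almost greedy} and \emph{greedy} bases. A basis is \emph{democratic} if there is $\Delta$ such that $\norm{\Ind_B}\le\Delta\norm{\Ind_A}$ whenever $\abs{B}\le\abs{A}$. Greedy bases are exactly the unconditional democratic ones \cite{KT}, and almost greedy bases are exactly the quasi-greedy democratic ones \cite{DKKT} (see \cite{AABW} for bases in the present generality).

Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} showed that some greedy bases, such as the Haar system of dyadic $H_1$ and the unit vector basis of Tsirelson's space, are not $1$-greedy under any renorming. Together with Kutzarova, they later proved that every greedy basis can be made $(2+\epsilon)$-greedy \cite{DKOSZ}. They reached $1+\epsilon$ for a class of bases that contains the two examples just mentioned, and also for \emph{bidemocratic} greedy bases, that is, those with
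\[
\norm{\Ind_A}\,\Big\lVert\sum_{n\in B}\xx_n^*\Big\rVert\lesssim\abs{A},\quad \abs{A}=\abs{B}.
\]
Whether $1+\epsilon$ can always be reached was left open.

For conditional bases there is a further obstacle, since the constant in \eqref{eq:QG} must be improved as well. Albiac, Ansorena and Temlyakov asked whether every almost greedy basis can be renormed so that the constant in \eqref{eq:AG} is $1$, or at least arbitrarily close to $1$ \cite[Question 4.1]{AAT}. They asked the same about quasi-greedy bases and the constant in \eqref{eq:QG} \cite[Question 4.3]{AAT}. The recent progress on these problems concerns bidemocratic bases. Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB} obtained isometric renormings for a class of them that includes the Haar system of $L_p$, $1<p<\infty$. Marcos and Ansorena \cite{MA} then proved that bidemocratic greedy bases can be made $1$-greedy, and that bidemocratic quasi-greedy bases can be made $1$-almost greedy.

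In this note we answer all three questions. In Section~\ref{sect:QG} we prove that every quasi-greedy basis of every Banach space can be made $(1+\epsilon)$-suppression quasi-greedy. The \emph{distortion} of the new norm $N$, that is, the least $d$ such that $c\norm{\,\cdot\,}\le N\le cd\norm{\,\cdot\,}$ for some $c>0$, is $O(\epsilon^{-1/2})$. In Section~\ref{sect:AG} we prove that every almost greedy basis can be made $(1+\epsilon)$-almost greedy, and that every greedy basis can be made $(1+\epsilon)$-greedy. Section~\ref{sect:growth} contains an almost greedy Schauder basis for which the constant $1$ is out of reach even in \eqref{eq:QG}, and for which the order $\epsilon^{-1/2}$ cannot be improved. Section~\ref{sect:questions} lists two problems that remain.

Parts of our argument resemble the way in which Albiac, Ansorena and Berasategui \cite{AAB} removed the threshold from Elton's near unconditionality. They damp the coefficients that exceed a threshold and then rescale the vector. This reduces an estimate at any threshold to repeated use of an estimate for the largest coefficients, and the constant is paid once at each step (see \cite[Lemma 2.2 and Theorem 2.6]{AAB}). In the same spirit, in Section~\ref{sect:growth}, repeated removal of the largest coefficients yields the obstruction. In Section~\ref{sect:QG}, the new unit ball is generated by vectors damped at arbitrary thresholds, and each of them is rescaled so that its threshold becomes $1$. We compensate for the rescaling by taking each vector a Poisson number of times. A single damping of the resulting random sum then reproduces two successive cuts, so the constant is not paid twice. This sampling is akin to Maurey's empirical method \cite{Pisier}.

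Throughout, we identify $\XX_0$ with the space of finitely supported sequences. Products, moduli and inequalities in $\XX_0$ are understood coordinatewise. A \emph{multiplier} is a scalar sequence $\theta$ with $\sup_n\abs{\theta(n)}\le1$, and a \emph{lattice norm} is a norm for which all multipliers are contractions. For $t>0$ we put
\[
A(t,f)=\{n\in\NN\colon\abs{f(n)}\ge t\}.
\]
If $\varepsilon$ is a family of scalars of modulus one, $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$. The sequence of signs of $f$ is $\varepsilon(f)$, the sign of $0$ being $1$.

It suffices to define the new norms on $\XX_0$, and to check \eqref{eq:QG}, \eqref{eq:AG} and \eqref{eq:G} there. Indeed, let $A$ be a greedy set of $f\in\XX$, let $c=\sup_n\norm{\xx_n^*}$, and pick $h\in\XX_0$ with $\norm{f-h}\le\delta$. Then $A$ is a greedy set of
\[
h+S_A(f-h)+c\delta\Ind_{\varepsilon(f),A}\in\XX_0,
\]
and this vector tends to $f$ as $\delta\to0$.

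\section{Renorming spaces with a quasi-greedy basis}\label{sect:QG}\noindent
For $f\in\XX_0$ we set
\[
\norm{f}_u=\sup\{\norm{\theta f}\colon\theta\text{ a multiplier}\}.
\]
This is a lattice norm on $\XX_0$, and $\norm{f}\le\norm{f}_u$. Given $t>0$, the \emph{truncation} $T_tf$ is obtained from $f$ by replacing $f(n)$ with $tf(n)/\abs{f(n)}$ for every $n\in A(t,f)$. Since the metric projection of $\FF$ onto a ball is a contraction,
\begin{equation}\label{eq:Lip}
\abs{T_tf-T_tg}\le\abs{f-g}.
\end{equation}
The estimates in our first lemma go back to \cite{DKK,DKKT}.

\begin{lemma}\label{lem:basic}
Let $\XB$ be a $K$-suppression quasi-greedy basis, $f\in\XX_0$ and $t>0$. Then
\[
\norm{T_tf}\le K\norm{f}\quad\text{and}\quad t\norm{\Ind_{A(t,f)}}_u\le8K^2\norm{f}.
\]
Moreover, $\norm{\Ind_A}_u\le4K\norm{\Ind_{\varepsilon,A}}$ for all finite sets $A$ and all signs $\varepsilon$.
\end{lemma}

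\begin{proof}
The first inequality follows from the identity
\[
T_tf=\int_0^1\left(f-S_{A(t/s,f)}f\right)ds.
\]
Every subset of $A$ is a greedy set of $\Ind_{\varepsilon,A}$, so $\norm{\Ind_{\varepsilon,B}}\le K\norm{\Ind_{\varepsilon,A}}$ for $B\subset A$. By convexity, $\norm{\theta\Ind_{\varepsilon,A}}\le K\norm{\Ind_{\varepsilon,A}}$ when $0\le\theta\le1$. Splitting a general multiplier into the positive and negative parts of its real and imaginary parts gives the last assertion. Finally, if $A=A(t,f)$, then $t\Ind_{\varepsilon(f),A}=T_tf-(f-S_Af)$ has norm at most $2K\norm{f}$.
\end{proof}

We will damp coefficients smoothly. For $u\in\FF$ put
\[
\sigma(u)=ue^{-\abs{u}^2/2},\qquad\psi(u)=1-e^{-\abs{u}^2/2}.
\]
Note that $\abs{\sigma}\le1$, that $u-\sigma(u)=u\psi(u)$, and that
\begin{equation}\label{eq:psi}
\tfrac13\min\{1,\abs{u}^2\}\le\psi(u)\le\min\{1,\abs{u}^2\}.
\end{equation}
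For $f\in\XX_0$ and $t>0$ we define, coordinatewise,
\[
D_tf=t\,\sigma(f/t),\qquad Q_tf=t\,\psi(f/t).
\]
The vector $D_tf$ is $f$ damped at the threshold $t$, and $Q_tf$ will measure the errors that we tolerate. For every nonzero scalar $\lambda$,
\begin{equation}\label{eq:hom}
D_{\abs{\lambda}t}(\lambda f)=\lambda D_tf,\qquad Q_{\abs{\lambda}t}(\lambda f)=\abs{\lambda}Q_tf.
\end{equation}

\begin{lemma}\label{lem:DQ}
Let $\XB$ be a $K$-suppression quasi-greedy basis, $f\in\XX_0$ and $t>0$. Then $\norm{D_tf}\le K\norm{f}$ and $\norm{Q_tf}_u\le11K^2\norm{f}$.
\end{lemma}

\begin{proof}
Comparing coordinates we see that
\begin{align*}
D_tf&=\int_0^\infty\left(f-S_{A(st,f)}f\right)se^{-s^2/2}\,ds,\\
Q_tf&=\int_0^\infty st\,\Ind_{A(st,f)}\,e^{-s^2/2}\,ds.
\end{align*}
Apply \eqref{eq:QG} to the first integral and Lemma~\ref{lem:basic} to the second, and use that $8\sqrt{\pi/2}<11$.
\end{proof}

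The next two lemmas deal with a single coordinate, and they share the following notation. Let $u_1,\dots,u_r\in\FF$ and $t_1,\dots,t_r>0$. Let $\xi_1,\dots,\xi_r$ be independent Poisson random variables with $\Ex\xi_j=t_j$, and let $Y=\sum_j\xi_ju_j$. We put
\begin{equation}\label{eq:data}
\begin{gathered}
m=\sum_{j=1}^rt_j\sigma(u_j),\qquad v=\sum_{j=1}^rt_j\psi(u_j),\qquad w=v+\abs{m}^2,\\
\tilde m=\Ex\sigma(Y),\qquad\tilde v=\Ex\psi(Y).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Poisson}
There are absolute constants $0<c_0\le1\le C_0$ such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{P1} $\abs{\tilde m}^2\le2\tilde v$.
\item\label{P2} $\tilde v\ge c_0\min\{1,w\}$.
\item\label{P3} If $w\le1$, then $\abs{\tilde m-m}\le C_0w^{3/2}$ and $\tilde v\ge v+\frac12\abs{m}^2-C_0w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $xe^{-2x}\le1-e^{-x}$ for $x\ge0$, we have $\abs{\sigma}^2\le2\psi$. So \ref{P1} follows from Jensen's inequality.

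Regard $\FF$ as a real Euclidean space with inner product $\ip{\cdot}{\cdot}$, and let $\gamma$ be a standard Gaussian vector in $\FF$ independent of $Y$. For every $u\in\FF$,
\[
\psi(u)=\Ex(1-\cos\ip{\gamma}{u}),\qquad\sigma(u)=\Ex(\gamma\sin\ip{\gamma}{u}).
\]
Consider the real random variables
\[
a=\sum_jt_j(1-\cos\ip{\gamma}{u_j}),\qquad b=\sum_jt_j\sin\ip{\gamma}{u_j}.
\]
The characteristic function of $Y$, evaluated at $\gamma$, is $e^{-a+ib}$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:Fourier}
\begin{aligned}
v&=\Ex a,&\qquad m&=\Ex(\gamma b),\\
\tilde v&=\Ex(1-e^{-a}\cos b),&\qquad\tilde m&=\Ex(\gamma e^{-a}\sin b).
\end{aligned}
\end{equation}
Let $R=6(1+\abs{\gamma})^3$, a variable with finite moments of all orders. Treating the cases $\abs{u}\le1$ and $\abs{u}\ge1$ separately and using \eqref{eq:psi}, we get
\[
1-\cos\ip{\gamma}{u}\le R\psi(u),\qquad\abs{\sin\ip{\gamma}{u}-\ip{\gamma}{\sigma(u)}}\le R\psi(u).
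\]
Consequently,
\begin{equation}\label{eq:ab}
0\le a\le Rv,\qquad\abs{b-\ip{\gamma}{m}}\le Rv.
\end{equation}

To prove \ref{P2}, pick $0<\lambda\le1$ with $\lambda v=\min\{v,1/\Ex R^2\}$. Then
\[
\tilde v\ge\Ex(1-e^{-\lambda a})\ge\lambda v-\tfrac12\lambda^2v^2\Ex R^2\ge\tfrac12\lambda v.
\]
Thus $\min\{1,v\}\lesssim\tilde v$, where the implied constants in this proof are absolute. By \eqref{eq:ab}, $\abs{e^{-a}\cos b-\cos\ip{\gamma}{m}}\le2Rv$. Since $\psi\le1$, it follows that
\[
\psi(m)\le\tilde v+\min\{1,2v\Ex R\}\lesssim\tilde v.
\]
In view of \eqref{eq:psi}, these two estimates give \ref{P2}.

Suppose now that $w\le1$. By \eqref{eq:ab}, $a\le Rw$ and $\abs{b}\le2R\sqrt w$. We insert in \eqref{eq:Fourier} the elementary inequalities
\begin{align*}
\abs{e^{-a}\sin b-b}&\le a\abs{b}+\abs{b}^3,\\
1-e^{-a}\cos b&\ge a+\tfrac12b^2-\left(a^2+ab^2+b^4\right).
\end{align*}
They give $\abs{\tilde m-m}\lesssim w^{3/2}$ and $v+\frac12\Ex b^2-\tilde v\lesssim w^2$. Finally,
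\[
\abs{m}^2=\Ex(b\ip{\gamma}{m})\le(\Ex b^2)^{1/2}\abs{m},
\]
so $\Ex b^2\ge\abs{m}^2$, and \ref{P3} follows.
\end{proof}

The second lemma says that a scalar lying within $Lv$ of $m$ can be cut at the threshold $8/L$, and the outcome lies essentially within $L\tilde v$ of $\tilde m$.

\begin{lemma}\label{lem:cut}
There is an absolute constant $C_1\ge1$ with the following property. Let $L\ge2\sqrt{C_1}$, and let $p,q\in\FF$ be such that $\abs{p-m}\le Lv$ and
\[
\text{either}\quad\abs{p}\le8/L\ \text{ and }\ q=p,\qquad\text{or}\quad\abs{p}\ge8/L\ \text{ and }\ q=0.
\]
Then
\[
\abs{q-\tilde m}\le L\tilde v+\frac{C_1}{L}v.
\]
\end{lemma}

\begin{proof}
Set $\kappa=16/c_0$ and $C_1=2C_0\kappa$. Note that $\kappa/L^2\le1$, and that $\abs{q}\le8/L$ in both alternatives.

Assume first that $w\ge\kappa/L^2$. By Lemma~\ref{lem:Poisson}\,\ref{P2}, $\tilde v\ge16/L^2$. Hence $\abs{q}\le L\tilde v/2$ and, by \ref{P1}, $\abs{\tilde m}\le\sqrt{2\tilde v}\le L\tilde v/2$. Therefore $\abs{q-\tilde m}\le L\tilde v$.

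Assume now that $w<\kappa/L^2$. By \ref{P3} and the inequality $C_1/L\le L/4$,
\[
L\tilde v-\abs{\tilde m-m}\ge Lv+\frac L2\abs{m}^2-\frac{C_1}{L}w\ge Lv+\frac L4\abs{m}^2-\frac{C_1}{L}v.
\]
So it suffices to check that $\abs{q-m}\le Lv+L\abs{m}^2/4$. This is clear if $q=p$, and also if $q=0$ and $\abs{m}\le Lv$. In the remaining case, $q=0$ and
\[
8/L\le\abs{p}\le\abs{m}+Lv<2\abs{m},
\]
whence $\abs{q-m}=\abs{m}\le L\abs{m}^2/4$.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{thm:QG}
There is an absolute constant $C$ with the following property. Let $\XB$ be a $K$-suppression quasi-greedy basis of a Banach space $\XX$, and let $0<\epsilon\le1$. Then $\XX$ has an equivalent norm, of distortion at most $CK^2\epsilon^{-1/2}$, with respect to which $\XB$ is $(1+\epsilon)$-suppression quasi-greedy.
\end{theorem}

\begin{proof}
Let $L=2\sqrt{C_1/\epsilon}$. We say that a finite family $(f_j,t_j)_{j=1}^r$ in $\XX_0\times(0,\infty)$ \emph{represents} $f\in\XX_0$ if
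\begin{equation}\label{eq:rep}
\Big\lvert f-\sum_jD_{t_j}f_j\Big\rvert\le L\sum_jQ_{t_j}f_j.
\end{equation}
Let $N(f)$ be the infimum of $\sum_j\norm{f_j}$ over all families that represent $f$.

If $t\ge\sup_n\abs{f(n)}$, then $\abs{f-D_tf}=\abs{f}\psi(f/t)\le Q_tf$. Hence $N(f)\le\norm{f}$. On the other hand, \eqref{eq:rep} and Lemma~\ref{lem:DQ} give
\[
\norm{f}\le\sum_j\norm{D_{t_j}f_j}+L\sum_j\norm{Q_{t_j}f_j}_u\le12K^2L\sum_j\norm{f_j}.
\]
Families can be concatenated, and they can be rescaled by \eqref{eq:hom}. So $N$ is a norm, and
\[
N(f)\le\norm{f}\le12K^2L\,N(f),\quad f\in\XX_0.
\]
For every $h\in\XX_0$, every $t>0$ and every multiplier $\theta$ we have
\begin{equation}\label{eq:atoms}
N(D_th+L\theta Q_th)\le\norm{h}\quad\text{and}\quad N(L\theta Q_th)\le\norm{h}.
\end{equation}
The first inequality holds by definition. The second follows by applying the first to $\theta$ and to $-\theta$.

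Let $A$ be a greedy set of $f\in\XX_0$, and put $g=f-S_Af$. We claim that $N(g)\le(1+\epsilon)N(f)$. This is trivial if $A$ is empty or if $f$ vanishes at some point of $A$, for in the latter case $g=0$. So, by homogeneity, we may assume that $\min_{n\in A}\abs{f(n)}=8/L$.

Let $(f_j,t_j)_{j=1}^r$ represent $f$, and set $\rho=\sum_j\norm{f_j}$. Take independent Poisson variables $\xi_j$ with means $t_j$, and consider the random vector
\[
F=\sum_{j=1}^r\xi_j\frac{f_j}{t_j}.
\]
It takes values in a finite-dimensional subspace of $\XX_0$ spanned by basis vectors, and $\Ex\norm{F}\le\rho$. Fix $n\in\NN$ and put $u_j=f_j(n)/t_j$. In the notation of \eqref{eq:data}, $Y=F(n)$ and
\begin{gather*}
m=\sum_j(D_{t_j}f_j)(n),\qquad v=\sum_j(Q_{t_j}f_j)(n),\\
\tilde m=(\Ex D_1F)(n),\qquad\tilde v=(\Ex Q_1F)(n).
\end{gather*}
By \eqref{eq:rep}, Lemma~\ref{lem:cut} applies with $p=f(n)$ and $q=g(n)$. As $n$ is arbitrary,
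\[
\abs{g-\Ex D_1F}\le L\Ex Q_1F+\frac{C_1}{L}\sum_jQ_{t_j}f_j.
\]
Hence there is a non-random multiplier $\theta$ such that
\[
g=\Ex\left(D_1F+L\theta Q_1F\right)+\frac{C_1}{L^2}\sum_jL\theta Q_{t_j}f_j.
\]
By \eqref{eq:atoms} and Jensen's inequality,
\[
N(g)\le\Ex\norm{F}+\frac{C_1}{L^2}\rho\le(1+\epsilon)\rho.
\]
Taking the infimum over all representing families proves the claim.
\end{proof}

\section{Almost greedy and greedy bases}\label{sect:AG}\noindent
Once the constant in \eqref{eq:QG} is close to $1$, it remains to improve the symmetry of the basis without spoiling that constant. We do so with a $K$-functional between the given norm and a symmetric one.

Let $\XB$ be a $K$-suppression quasi-greedy basis that is democratic with constant $\Delta$. For $f\in\XX_0$ put
\[
\norm{f}_s=\sup\{\norm{f\circ\pi}_u\colon\pi\text{ a permutation of }\NN\}.
\]
The supremum is finite because $\XB$ is bounded. It defines a lattice norm on $\XX_0$ that is invariant under permutations and satisfies $\norm{f}\le\norm{f}_s$. By Lemma~\ref{lem:basic} and democracy,
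\[
\norm{\Ind_A}_s\le4K\Delta\norm{\Ind_A}\le4K\Delta\norm{\Ind_A}_u.
\]
Using Lemma~\ref{lem:basic} again we obtain, with $W=32K^3\Delta$,
\begin{equation}\label{eq:weak}
t\norm{\Ind_{A(t,f)}}_s\le W\norm{f},\quad f\in\XX_0,\ t>0.
\end{equation}
For $M\ge1$ we define a norm on $\XX_0$ by
\[
\norm{f}_M=\inf\left\{\norm{y}_s+M\norm{z}\colon y,z\in\XX_0,\ f=y+z\right\}.
\]
Clearly, $\norm{f}\le\norm{f}_M\le M\norm{f}$.

Part \ref{M2} of the next lemma is the symmetry for largest coefficients of \cite{AW,AA}. It holds here in a threshold-free form, with no bound on the coefficients of $g$ (cf.\ \cite[Proposition 4.2]{AAB}).

\begin{lemma}\label{lem:M}
Let $\XB$, $K$ and $W$ be as above, and let $M\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{M1} $\norm{T_tf}_M\le K\norm{f}_M$ for all $f\in\XX_0$ and $t>0$.
\item\label{M2} Let $g\in\XX_0$, and let $A$ and $B$ be finite sets with $\abs{A}=\abs{B}$ such that $A$, $B$ and $\supp(g)$ are pairwise disjoint. Then, for all signs $\varepsilon$ and $\delta$,
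\[
\norm{g+\Ind_{\varepsilon,A}}_M\le\left(1+\frac{6W}{\sqrt M}\right)\norm{g+\Ind_{\delta,B}}_M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=y+z$. By \eqref{eq:Lip} and Lemma~\ref{lem:basic},
\[
\norm{T_tf}_M\le\norm{T_tf-T_tz}_s+M\norm{T_tz}\le\norm{y}_s+KM\norm{z}.
\]
This proves \ref{M1}.

To prove \ref{M2}, write $f:=g+\Ind_{\delta,B}=y+z$ and put $\rho=\norm{y}_s+M\norm{z}$. Then $g+\Ind_{\varepsilon,A}=y'+z$, where
\[
y'=y-\Ind_{\delta,B}+\Ind_{\varepsilon,A}.
\]
Set $\eta=M^{-1/2}$ and $E=A(\eta,z)$. Split $A\cup B$ into pairs $\{a,b\}$ with $a\in A$ and $b\in B$. Let $P$ be the union of the pairs that meet $E$, so that $\abs{P}\le2\abs{E}$. Let $\pi$ be the permutation that swaps the two members of each of the other pairs and fixes all remaining integers.

If $\{a,b\}$ is a pair that does not meet $E$, then
\[
\abs{y'(a)}=\abs{\varepsilon_a-z(a)}\le1+\eta\le\abs{\delta_b-z(b)}+2\eta=\abs{y(b)}+2\eta
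\]
and $\abs{y'(b)}=\abs{z(b)}\le\eta$. On $P$ we have $\abs{y'}\le\abs{y}+1$, and outside $A\cup B$ we have $y'=y$. Thus
\[
\abs{y'}\le\abs{y\circ\pi}+2\eta\Ind_{A\cup B}+\Ind_P.
\]
Since $B\subset A(1,f)$, inequality \eqref{eq:weak} gives
\begin{align*}
\norm{\Ind_{A\cup B}}_s&\le2\norm{\Ind_B}_s\le2W\norm{f}\le2W\rho,\\
\norm{\Ind_P}_s&\le2\norm{\Ind_E}_s\le2W\norm{z}/\eta\le2W\eta\rho.
\end{align*}
Therefore $\norm{y'}_s+M\norm{z}\le(1+6W\eta)\rho$, and we conclude by taking the infimum over $y$ and $z$.
\end{proof}

The passage from these two estimates to \eqref{eq:AG} follows the pattern of \cite{AA}.

\begin{lemma}\label{lem:AG}
With respect to $\norm{\,\cdot\,}_M$, the basis $\XB$ is almost greedy with constant $K(1+6W/\sqrt M)$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty greedy set of $f\in\XX_0$, and let $\abs{B}=\abs{A}$. We may assume that $t:=\min_{n\in A}\abs{f(n)}>0$. Put $g=f-S_{A\cup B}f$. Since $\abs{f(n)}\le t$ for $n\notin A$, the vector $f-S_Af=g+S_{B\setminus A}f$ is a convex combination of vectors of the form $g+t\Ind_{\varepsilon,B\setminus A}$. Besides, $\abs{B\setminus A}=\abs{A\setminus B}$ and
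\[
g+t\Ind_{\varepsilon(f),A\setminus B}=T_t(f-S_Bf).
\]
Applying first part \ref{M2} and then part \ref{M1} of Lemma~\ref{lem:M},
\begin{align*}
\norm{f-S_Af}_M&\le\left(1+\frac{6W}{\sqrt M}\right)\norm{T_t(f-S_Bf)}_M\\
&\le K\left(1+\frac{6W}{\sqrt M}\right)\norm{f-S_Bf}_M.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:AG}
Let $\XB$ be an almost greedy basis of a Banach space $\XX$, and let $\epsilon>0$. Then $\XB$ is $(1+\epsilon)$-almost greedy with respect to some equivalent norm on $\XX$.
\end{theorem}

\begin{proof}
The basis is quasi-greedy and democratic, and renormings preserve democracy. By Theorem~\ref{thm:QG}, we may assume that $K\le1+\epsilon/2$. Now apply Lemma~\ref{lem:AG} with $M$ large enough.
\end{proof}

\begin{theorem}\label{thm:G}
Let $\XB$ be a greedy basis of a Banach space $\XX$, and let $\epsilon>0$. Then $\XB$ is $(1+\epsilon)$-greedy with respect to some equivalent lattice norm on $\XX$.
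\end{theorem}

\begin{proof}
The basis is unconditional and democratic, so we may assume that $\norm{\,\cdot\,}$ is a lattice norm. Then $K=1$, and $\norm{\,\cdot\,}_M$ is a lattice norm too. Choose $M\ge1$ with $6W/\sqrt M\le\epsilon$. Let $A$ be a greedy set of $f\in\XX_0$, and let $g\in\XX_0$ be supported in a set $B$ with $\abs{B}=\abs{A}$. Since $\abs{f-S_Bf}\le\abs{f-g}$, Lemma~\ref{lem:AG} yields
\[
\norm{f-S_Af}_M\le(1+\epsilon)\norm{f-S_Bf}_M\le(1+\epsilon)\norm{f-g}_M.\qedhere
\]
\end{proof}

\section{On the growth of the distortion}\label{sect:growth}\noindent
By the examples from \cite{DOSZ} recalled in the introduction, Theorem~\ref{thm:G} fails for $\epsilon=0$. Those bases are unconditional, so they say nothing about the constant in \eqref{eq:QG}. We now build a basis showing that Theorem~\ref{thm:QG} is sharp as well.

Fix $k\in\NN$ and let $\Omega=\{1,\dots,2^k\}$. For $0\le j\le k$, the \emph{dyadic intervals of generation $j$} are the $2^j$ consecutive intervals of cardinality $2^{k-j}$ that partition $\Omega$. Let $P_j$ be the operator on $\FF^\Omega$ that averages over these intervals. Put $\Lambda=\Omega\times\{1,\dots,k\}$, and define $J\colon\FF^\Omega\to\FF^\Lambda$ by
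\[
(J\mu)(\omega,j)=(P_j\mu-P_{j-1}\mu)(\omega).
\]
Let $\XX_k$ be the space $\FF^\Lambda$ endowed with
\[
\norm{f}=\inf\left\{\norm{y}_1+\sqrt k\norm{\mu}_1\colon f=y+J\mu\right\},
\]
where all $\ell_p$-norms refer to counting measure. Part \ref{X1} below shows that this is a norm. We order the unit vectors of $\XX_k$ first by $j$ and then by $\omega$.

\begin{lemma}\label{lem:Xk}
For every $k\in\NN$ the following hold in $\XX_k$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{X1} $t\abs{A(t,f)}\le6\norm{f}$ for all $f$ and all $t>0$. In particular, $\abs{A}/6\le\norm{\Ind_A}\le\abs{A}$ for all $A\subset\Lambda$.
\item\label{X2} The unit vector basis is $10$-suppression quasi-greedy.
\item\label{X3} Its partial sum projections have norm at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=y+J\mu$ and $t>0$. We apply the dyadic Calder\'on--Zygmund decomposition to $\mu$ at height $\lambda=t\sqrt k$. Select the maximal dyadic intervals on which the average of $\abs{\mu}$ exceeds $\lambda$, and let $O$ be their union. Let $\nu$ be equal to $\mu$ outside $O$, and to the average of $\mu$ on each selected interval. Then $\norm{\nu}_1\le\norm{\mu}_1$ and $\abs{O}\le\norm{\mu}_1/\lambda$.

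Since $\mu-\nu$ vanishes outside $O$ and has mean zero on each selected interval, $J\mu=J\nu$ outside $H:=O\times\{1,\dots,k\}$. If $\Omega$ is selected, then $J\nu=0$. Otherwise $\abs{\nu}\le2\lambda$, and $\norm{J\nu}_2\le\norm{\nu}_2$ by the orthogonality of martingale differences. In either case,
\begin{equation}\label{eq:CZ}
t\abs{H}\le\sqrt k\norm{\mu}_1,\qquad\norm{J\nu}_2^2\le2t\sqrt k\norm{\mu}_1.
\end{equation}

By \eqref{eq:CZ} and Chebyshev's inequality, $t\abs{A(t,J\mu)}\le3\sqrt k\norm{\mu}_1$. This holds for every $t>0$, and $A(t,f)\subset A(t/2,y)\cup A(t/2,J\mu)$. Hence
\[
t\abs{A(t,f)}\le2\norm{y}_1+6\sqrt k\norm{\mu}_1,
\]
which proves \ref{X1}.

Next, write
\[
T_tf=(T_tf-T_tJ\mu)+(T_tJ\mu-T_tJ\nu)+(T_tJ\nu-J\nu)+J\nu.
\]
The first three terms have $\ell_1$-norms at most $\norm{y}_1$, $2t\abs{H}$ and $\norm{J\nu}_2^2/(4t)$, respectively. For the third one we used that $s-t\le s^2/(4t)$ for $s\ge0$. By \eqref{eq:CZ},
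\[
\norm{T_tf}\le\norm{y}_1+\tfrac72\sqrt k\norm{\mu}_1,
\]
so $\norm{T_tf}\le4\norm{f}$ for all $t>0$. If $A$ is a greedy set of $f$ and $t=\min_{n\in A}\abs{f(n)}>0$, then $f-S_Af=T_tf-t\Ind_{\varepsilon(f),A}$. By \ref{X1}, the last term has norm at most $t\abs{A}\le6\norm{f}$. This proves \ref{X2}.

Finally, if $A$ is an initial segment that ends in $\Omega\times\{j\}$, then $S_AJ\mu$ differs from $JP_{j-1}\mu$ by a vector of $\ell_1$-norm at most $2\norm{\mu}_1$. Since $P_{j-1}$ is an $\ell_1$-contraction, \ref{X3} follows.
\end{proof}

Let $\XX=\left(\bigoplus_{k=1}^\infty\XX_k\right)_{\ell_1}$, and let $\XB$ be the concatenation of the unit vector bases of the summands. A greedy set of a vector in $\XX$ restricts to a greedy set of each of its components. So, by Lemma~\ref{lem:Xk}, $\XB$ is a semi-normalized Schauder basis that is $10$-suppression quasi-greedy and democratic. In particular, it is almost greedy.

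\begin{theorem}\label{thm:sharp}
The almost greedy Schauder basis $\XB$ just defined is not $1$-suppression quasi-greedy, and hence not $1$-almost greedy, under any equivalent norm on $\XX$. Moreover, if $0<\epsilon\le1$, every equivalent norm under which $\XB$ is $(1+\epsilon)$-suppression quasi-greedy has distortion at least $\epsilon^{-1/2}/15$.
\end{theorem}

\begin{proof}
Let $N$ be a norm with $\norm{\,\cdot\,}\le N\le d\norm{\,\cdot\,}$ under which $\XB$ is $C$-suppression quasi-greedy. We will only use \eqref{eq:QG} to remove coefficients of maximal modulus. Fix $k$ and work in $\XX_k$. For each dyadic interval $I$ of generation $j$ put
\[
\mu_I=2^j\Ind_I\in\FF^\Omega,\qquad f_I=J\mu_I-2^{j-1}\Ind_{I\times\{j+1,\dots,k\}}.
\]

Suppose that $j\ge1$. For $1\le i\le j$, the function $P_i\mu_I-P_{i-1}\mu_I$ equals $2^{i-1}$ on the interval of generation $i$ that contains $I$, equals $-2^{i-1}$ on the sibling of that interval, and vanishes elsewhere. For $i>j$ it is zero. Therefore $\abs{f_I}\le2^{j-1}$, and $f_I=2^{j-1}$ on $I\times\{j\}$. So $I\times\{j\}$ is a greedy set of $f_I$, and removing it leaves the vector
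\[
g_I=J\mu_I-2^{j-1}\Ind_{I\times\{j,\dots,k\}}.
\]
If $I$ and $I'$ are the two halves of an interval $I''$ of generation $j-1$, then $\mu_{I''}=(\mu_I+\mu_{I'})/2$, and so $f_{I''}=(g_I+g_{I'})/2$. Consequently,
\[
N(f_{I''})\le C\max\{N(f_I),N(f_{I'})\}.
\]

If $I$ has generation $k$, then $f_I=J\mu_I$, whence $\norm{f_I}\le\sqrt k\,2^k$. At the other end, $f_\Omega=-\frac12\Ind_\Lambda$. The coordinates of any vector $J\mu$ add up to zero, so $\norm{f_\Omega}\ge k2^{k-1}$. Iterating the previous inequality $k$ times we obtain $k2^{k-1}\le C^kd\sqrt k\,2^k$, that is,
\[
d\ge\frac{\sqrt k}{2C^k},\quad k\in\NN.
\]
This is impossible if $C=1$. If $C=1+\epsilon$, we take $k=\lceil1/\epsilon\rceil$. Then $C^k\le e^2$, and $2e^2<15$.
\end{proof}

\section{Open questions}\label{sect:questions}\noindent
Quasi-greediness can also be measured by the least constant $C$ such that
\begin{equation}\label{eq:sums}
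\norm{S_Af}\le C\norm{f}
\end{equation}
for all $f$ and all greedy sets $A$ of $f$. By Theorem~\ref{thm:QG}, every quasi-greedy basis satisfies \eqref{eq:sums} with $C=2+\epsilon$ under a suitable renorming. The value $C=1$ forces unconditionality \cite{AA1}, but this does not rule out values close to $1$.

\begin{question}
What is the infimum of the numbers $C$ such that every quasi-greedy basis of a Banach space satisfies \eqref{eq:sums} under some equivalent norm? It lies in $[1,2]$.
\end{question}

Theorems~\ref{thm:QG} and~\ref{thm:sharp} determine the cost of improving the constant in \eqref{eq:QG}. For greedy bases, the proof of Theorem~\ref{thm:G} gives a distortion of order $\epsilon^{-2}$, which we do not claim to be optimal.

\begin{question}
How fast must the distortion in Theorems~\ref{thm:AG} and~\ref{thm:G} grow, in the worst case, as $\epsilon$ tends to zero?
\end{question}

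\begin{thebibliography}{99}

\bibitem{AA1} F.~Albiac and J.~L. Ansorena, \emph{Characterization of 1-quasi-greedy bases}, J. Approx. Theory \textbf{201} (2016), 7--12.

\bibitem{AA} F.~Albiac and J.~L. Ansorena, \emph{Characterization of 1-almost greedy bases}, Rev. Mat. Complut. \textbf{30} (2017), no.~1, 13--24.

\bibitem{AAB} F.~Albiac, J.~L. Ansorena, and M.~Berasategui, \emph{Elton's near unconditionality of bases as a threshold-free form of greediness}, arXiv:2209.03445 (2022).

\bibitem{AABB} F.~Albiac, J.~L. Ansorena, M.~Berasategui, and P.~M. Bern\'a, \emph{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$}, arXiv:2603.21733 (2026).

\bibitem{AABW} F.~Albiac, J.~L. Ansorena, P.~M. Bern\'a, and P.~Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. \textbf{560} (2021), 1--88.

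\bibitem{AAT} F.~Albiac, J.~L. Ansorena, and V.~Temlyakov, \emph{Twenty-five years of greedy bases}, arXiv:2405.20939 (2024).

\bibitem{AW} F.~Albiac and P.~Wojtaszczyk, \emph{Characterization of 1-greedy bases}, J. Approx. Theory \textbf{138} (2006), no.~1, 65--86.

\bibitem{DKK} S.~J. Dilworth, N.~J. Kalton, and D.~Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), no.~1, 67--101.

\bibitem{DKKT} S.~J. Dilworth, N.~J. Kalton, D.~Kutzarova, and V.~N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), no.~4, 575--597.

\bibitem{DKOSZ} S.~J. Dilworth, D.~Kutzarova, E.~Odell, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Renorming spaces with greedy bases}, J. Approx. Theory \textbf{188} (2014), 39--56.

\bibitem{DOSZ} S.~J. Dilworth, E.~Odell, Th.~Schlumprecht, and A.~Zs\'ak, \emph{Renormings and symmetry properties of 1-greedy bases}, J. Approx. Theory \textbf{163} (2011), no.~9, 1049--1075.

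\bibitem{KT} S.~V. Konyagin and V.~N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), no.~3, 365--379.

\bibitem{MA} A.~Marcos and J.~L. Ansorena, \emph{Isometrically greedy renormings of bidemocratic unconditional bases of Banach spaces}, arXiv:2611.24359 (2026).

\bibitem{Pisier} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No.~V, \'Ecole Polytechnique, Palaiseau, 1981.

\end{thebibliography}
\end{document}
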